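\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mc E}
\newcommand{\Tt}{\mc T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\,\mathrm d}
\newcommand{\brho}{\bs\rho}
\newcommand{\btheta}{\bs\theta}
\newcommand{\bpi}{\bs\pi}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bw}{\bs w}
\newcommand{\bz}{\bs z}
\newcommand{\dmin}{d^{\min}_\Sigma}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

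\title[Convergence of a second-order Fokker-Planck scheme]
{Convergence of a second-order scheme for the Fokker-Planck equation:
a relative entropy approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the second-order finite volume scheme of Canc\`es,
Monsaingeon and Natale converges to the unique solution of the Fokker-Planck
equation in the sense of the energy-dissipation inequality.
The discrete solution and the continuous one are both compared, in relative
entropy, with bounded solutions of the linear equation.
This replaces the compensated compactness argument, the lower bounds for the
dissipation functionals and the Wasserstein chain rule of the original proof.
The convergence obtained is strong in $L^1$ and uniform in time, and it requires
neither isotropy of the meshes nor convexity of the domain.
\end{abstract}

\maketitle

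\section{Introduction}

\subsection{Fokker-Planck equation and EDI solutions}
The Fokker-Planck equation is the model case of a Wasserstein gradient flow
\cite{JKO98,AGS08}. With $\pi\coloneqq e^{-V}$ the Gibbs density of a potential
$V$, it reads
\begin{equation}\label{eq:FP}
\partial_t\rho+\Div F=0,\qquad F=-\pi\nabla\frac\rho\pi
\qquad\text{in }Q_T\coloneqq(0,T)\times\Omega,
\end{equation}
with no flux through $\partial\Omega$. Here $\Omega\subset\R^d$ is a bounded,
connected, polyhedral Lipschitz domain and $V\in C(\overline\Omega)$. This
includes the setting of \cite{CMN}, where $\Omega$ is convex and $V$ is $C^2$.
Writing $H(a)\coloneqq a\log a-a+1$ for $a\geq0$, we fix an initial datum
$\rho^0\geq0$ with $\int_\Omega H(\rho^0)<\infty$ and mass
$M\coloneqq\int_\Omega\rho^0>0$.

The relative entropy of $\rho\geq0$ with respect to $\nu>0$ is
\[
\mc H(\rho\,|\,\nu)\coloneqq\int_\Omega\Phi(\rho,\nu),
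\qquad \Phi(a,b)\coloneqq a\log\frac ab-a+b\geq0 .
\]
The inequalities $(\sqrt a-\sqrt b)^2\leq\Phi(a,b)$ and
$|a-b|\leq(\sqrt a-\sqrt b)^2+2\sqrt a\,|\sqrt a-\sqrt b|$ give a Pinsker-type
bound: if $\rho$ has mass $M$, then
\begin{equation}\label{eq:Pinsker}
\|\rho-\nu\|_{L^1(\Omega)}\leq\omega\big(\mc H(\rho\,|\,\nu)\big),
\qquad\omega(s)\coloneqq s+2\sqrt{Ms}.
\end{equation}
The free energy and the Fisher information are
\[
\E(\rho)\coloneqq\mc H(\rho\,|\,\pi),\qquad
\mc R(\rho)\coloneqq2\int_\Omega\pi\left|\nabla\sqrt{\rho/\pi}\right|^2,
\]
with $\mc R(\rho)=+\infty$ unless $\sqrt{\rho/\pi}\in H^1(\Omega)$. The energy
$\int_\Omega(H(\rho)+\rho V)$ used in \cite{CMN} differs from $\E$ by an
irrelevant constant. Finally, set $B(a,b)\coloneqq|b|^2/(2a)$ if $a>0$,
$B(0,0)\coloneqq0$, and $B(0,b)\coloneqq+\infty$ if $b\neq0$. Solutions are
understood in the sense of the \emph{Energy-Dissipation Inequality} (EDI).

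\begin{definition}\label{def:EDI}
A nonnegative, weakly continuous curve $\rho:[0,T]\to L^1(\Omega)$ is an EDI
solution with datum $\rho^0$ if
\begin{equation}\label{eq:EDI}
\E(\rho(T))+\int_0^T\mc R(\rho)+\inf_F\int_{Q_T}B(\rho,F)\leq\E(\rho^0),
\end{equation}
where $F$ ranges over the fields in $L^1(Q_T;\R^d)$ such that
\begin{equation}\label{eq:CE}
\int_\Omega\rho(T)\varphi(T)-\int_\Omega\rho^0\varphi(0)
=\int_{Q_T}(\rho\,\partial_t\varphi+F\cdot\nabla\varphi),
\qquad\forall\,\varphi\in C^1(\overline Q_T).
\end{equation}
\end{definition}

\subsection{Our contribution and organization of the paper}
Canc\`es, Monsaingeon and Natale \cite{CMN} combined the square-root
approximation of the fluxes \cite{LFW13} with a nonlinear mid-point rule in
time. Their main result \cite[Theorem 4.7]{CMN} states that the discrete
densities converge in $L^1(Q_T)$ to the unique EDI solution, and that the
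terminal densities converge weakly in $L^1(\Omega)$. They prove it by passing to
the limit in a discrete EDI. This takes equiintegrability of the fluxes, an
Aubin-Lions-Moussa lemma combined with Minty's trick, and a $\Gamma$-liminf
inequality for each of the two dissipation functionals, under an isotropy
condition on the meshes. Uniqueness comes from the chain rule of \cite{AGS08}
and a convexity argument of Gigli \cite{Gigli10}. As noted in
\cite[Remark 1.1]{CMN}, the same compactness would also allow a passage to the
limit in the weak formulation.

Our proof extracts no subsequence from the solutions of the scheme. Let
$\pi z$ be a solution of \eqref{eq:FP} such that $z$, $1/z$ and $\partial_tz$
are bounded, and let $\bpi\bz$ be its counterpart for the linear scheme which is
discrete in space only. We show that the discrete densities $\brho^n$ and any
EDI solution $\rho$ satisfy
\begin{align}
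\mc H(\brho^n\,|\,\bpi\bz(t^n))&\leq\mc H(\brho^0\,|\,\bpi\bz(0))
+C_z\,\tau/\dmin,\label{eq:intro1}\\
\mc H(\rho(t)\,|\,\pi z(t))&\leq\mc H(\rho^0\,|\,\pi z(0)),\label{eq:intro2}
\end{align}
where $\tau/\dmin$ is the CFL ratio, which tends to zero as in \cite{CMN}. Both
estimates come from testing the continuity equation with the logarithm of the
comparison function. Since $\bz\to z$, and since $\mc H(\rho^0\,|\,\pi z(0))$
can be made arbitrarily small, convergence and uniqueness follow from
\eqref{eq:Pinsker} and the triangle inequality. The resulting
Theorem~\ref{thm:main} contains \cite[Theorem 4.7]{CMN}. We use no result of
\cite{CMN} and no optimal transport, only textbook facts on Sobolev and $BV$
functions and on the Neumann semigroup, recalled where needed.

The ingredients have well-known antecedents. Comparison with a regular solution
in relative entropy is the method of Yau \cite{Yau91}; in numerical analysis,
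related ideas give error estimates \cite{GHMN16} and weak-strong stability
\cite{HJ23}. Estimate \eqref{eq:intro1} is a perturbation of the classical decay
of the relative entropy between two solutions of a Markov chain. Estimate
\eqref{eq:intro2} is a relative of the FIR inequality \cite{DLPSS18,HPST20},
which involves the large deviation rate functional. Identifying that functional
with the defect in \eqref{eq:EDI} is a matter of chain rule, so we argue
directly on \eqref{eq:EDI}, by means of an inequality of Picone or
Donsker-Varadhan type \cite{DV75}. A dual approach to energy-dissipation
functionals, aimed at existence, is developed in \cite{PRS26}. For smooth
non-convex domains, the EDI formulation is treated in \cite{LS18,CFM25} by other
methods. The convergence $\bz\to z$ belongs to the classical theory of two-point
flux approximations \cite{EGH00}, and isotropy is known to be unnecessary in the
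time-continuous case \cite{FMP22}. Uniform-in-time convergence for other schemes
is obtained by compactness in \cite{DE16}. Lastly, the elementary
Lemma~\ref{lem:Xi}, Proposition~\ref{prop:existence} and
Lemma~\ref{lem:increments} are versions of
\cite[Lemma 2.1, Proposition 3.1, Lemma 4.2]{CMN}, which we reprove.

Section~\ref{sec:scheme} recalls the scheme. Section~\ref{sec:fixed} works on a
fixed grid and contains the computation behind \eqref{eq:intro1}.
Section~\ref{sec:convergence} constructs the comparison functions and proves
convergence. Appendix~\ref{sec:appendix} proves \eqref{eq:intro2}, together with
existence and uniqueness of EDI solutions.

\section{The space-time discretization}\label{sec:scheme}

\subsection{Finite volume setting}
Meshes are admissible in the sense of \cite[Definition 9.1]{EGH00} and
\cite[Section 2.1]{CMN}. Thus $\Omega$ is tessellated by a finite family $\Tt$
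of open polyhedral cells $K$, with volumes $m_K$ and distinct centers
$x_K\in\Omega$. We write $\Sigma$ for the set of interior facets $\sigma=K|L$,
$\Sigma_K$ for those which border $K$, $m_\sigma$ for the area of $\sigma$, and
$d_\sigma\coloneqq|x_K-x_L|$. The unit normal to $\sigma$ pointing out of $K$ is
required to be
\begin{equation}\label{eq:ortho}
n_{K\sigma}=(x_L-x_K)/d_\sigma.
\end{equation}
Since $\Omega$ is connected, so is the adjacency graph of the cells.

Bold letters denote vectors in $\R^\Tt$, which we identify with piecewise
constant functions on $\Omega$. Set $\pi_K\coloneqq\pi(x_K)$,
$\pi_\sigma\coloneqq\sqrt{\pi_K\pi_L}$,
$c_\sigma\coloneqq m_\sigma\pi_\sigma/d_\sigma$, and
\[
\langle\bs f,\bs g\rangle\coloneqq\int_\Omega\bpi\bs f\bs g,\qquad
(A_\Tt\bs f)_K\coloneqq\frac1{m_K\pi_K}\sum_{\sigma=K|L\in\Sigma_K}c_\sigma(f_K-f_L),
\]
so that
\[
a_\Tt(\bs f,\bs g)\coloneqq\langle A_\Tt\bs f,\bs g\rangle
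=\sum_{\sigma=K|L\in\Sigma}c_\sigma(f_K-f_L)(g_K-g_L).
\]
The matrix $A_\Tt$ has nonpositive off-diagonal entries and vanishing row sums.
Hence $e^{-tA_\Tt}$ and $(1+\eps A_\Tt)^{-1}$ preserve nonnegativity and
constants for $t,\eps\geq0$.

\subsection{Numerical scheme}
The time stepping is built on the mean
\[
\Theta(a,b)\coloneqq\exp\int_0^1\log\big((1-s)a+sb\big)\ed s,
\qquad a,b\geq0,
\]
with $\Theta(0,0)=0$. For $a\neq b$ this is the expression
$\exp\frac{H(b)-H(a)}{b-a}$ of \cite{CMN}. Clearly $\Theta(a,b)$ lies between
$a$ and $b$, and $\Theta(a,\cdot)$ is an increasing homeomorphism from
$[0,\infty)$ onto $[a/e,\infty)$. The extrapolation $\Xi(a,c)$ is defined for
$c\in\R$ by $\Xi(0,c)\coloneqq ec$ and, if $a>0$, by
\[
\Xi(a,c)\coloneqq
\begin{cases}
\Theta(a,\cdot)^{-1}(c)&\text{if }c\geq a/e,\\
0&\text{if }c<a/e.
\end{cases}
\]
It is positively $1$-homogeneous. The function $\Xi(a,\cdot)$ is continuous,
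nondecreasing and unbounded above, and $\Xi(a,c)<a$ whenever $c<a$.

\begin{lemma}\label{lem:Xi}
Let $a\geq0$, $c>0$ and $b=\Xi(a,c)$. Then $b\geq0$, $c$ lies between $a$ and
$b$, and $H(b)-H(a)\leq(b-a)\log c$.
\end{lemma}
\begin{proof}
If $c\geq a/e$, then $c=\Theta(a,b)$ and the inequality is an equality.
Otherwise $b=0<c<a$ and $H(0)-H(a)=-a\log(a/e)\leq-a\log c$.
\end{proof}

Let $\tau=T/N$ and $t^n=n\tau$. Starting from the cell averages $\brho^0$ of
$\rho^0$, the scheme of \cite{CMN} determines $\btheta^{n+1/2}$ and
$\brho^{n+1}$ through
\[
m_K\frac{\rho_K^{n+1}-\rho_K^n}\tau
+\sum_{\sigma=K|L\in\Sigma_K}c_\sigma
\left(\frac{\theta_K^{n+1/2}}{\pi_K}-\frac{\theta_L^{n+1/2}}{\pi_L}\right)=0,
\qquad\rho_K^{n+1}=\Xi(\rho_K^n,\theta_K^{n+1/2}).
\]
By homogeneity, in the variables $\bv^n\coloneqq\brho^n/\bpi$ and
$\bu^n\coloneqq\btheta^{n+1/2}/\bpi$ it becomes
\begin{equation}\label{eq:scheme}
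\bv^{n+1}-\bv^n+\tau A_\Tt\bu^n=0,\qquad\bv^{n+1}=\Xi(\bv^n,\bu^n).
\end{equation}

\section{Discrete well-posedness and relative entropy structure}\label{sec:fixed}

\subsection{Solvability of the scheme}

\begin{proposition}\label{prop:existence}
The scheme has a unique solution. For every $n$, the density $\brho^n$ is
nonnegative with mass $M$, and $\btheta^{n+1/2}$ is positive and lies between
$\brho^n$ and $\brho^{n+1}$.
\end{proposition}
\begin{proof}
Suppose that $\brho^n\geq0$ has mass $M$. The solutions $\bu=\bu^n$ of
\eqref{eq:scheme} are the critical points of the coercive $C^1$ function
\[
\bu\mapsto\frac\tau2a_\Tt(\bu,\bu)
+\sum_Km_K\pi_K\int_0^{u_K}\big(\Xi(v_K^n,s)-v_K^n\big)\ed s,
\]
so there is one. Mass is conserved because $a_\Tt(\bu,1)=0$. In a cell $K$ where
$\bu$ is minimal we have $(A_\Tt\bu)_K\leq0$, that is
$\Xi(v_K^n,u_K)\geq v_K^n$, whence $u_K\geq v^n_K\geq0$. If $u_K=0$, then
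$v_K^n=v_K^{n+1}=0$, so $(A_\Tt\bu)_K=0$ and $\bu$ also vanishes in the
neighbors of $K$. By connectedness $\bv^n=0$, which is excluded. Thus $\bu>0$
and Lemma~\ref{lem:Xi} applies.

If $\tilde\bu$ is a second solution, test the difference of the equations with
$\bu-\tilde\bu$. As $\Xi(a,\cdot)$ is nondecreasing, we get
$a_\Tt(\bu-\tilde\bu,\bu-\tilde\bu)=0$. So $\bu-\tilde\bu$ is constant, and both
solutions produce the same $\bv^{n+1}$. The constant is zero, since
$u_K=\tilde u_K=\Theta(v_K^n,v_K^{n+1})$ in any cell where $v_K^{n+1}>0$.
\end{proof}

\subsection{Discrete relative entropy inequality}
The following estimate is the core of the proof.

\begin{proposition}\label{prop:discrete}
Let $\bz:[0,T]\to(0,\infty)^\Tt$ solve $\partial_t\bz+A_\Tt\bz=0$, with
$|\partial_t\log\bz|\leq\Lambda$. Then
\begin{equation}\label{eq:relative}
\mc H(\brho^{n+1}\,|\,\bpi\bz(t^{n+1}))
\leq\mc H(\brho^n\,|\,\bpi\bz(t^n))
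+\Lambda\tau\|\brho^{n+1}-\brho^n\|_{L^1(\Omega)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:entropy}
\mc H(\brho^{n+1}\,|\,\bpi)+\tau a_\Tt(\bu^n,\log\bu^n)\leq\mc H(\brho^n\,|\,\bpi).
\end{equation}
\end{proposition}
\begin{proof}
On $[t^n,t^{n+1}]$, let $\bw(t)$ be the affine interpolation of $\bv^n$ and
$\bv^{n+1}$, and write $\bu=\bu^n$, $\bs r=\bu/\bz$. By \eqref{eq:scheme},
$\partial_t\bw=-A_\Tt\bu$. We have
\[
e^n\coloneqq\mc H(\brho^n\,|\,\bpi\bz(t^n))
=\langle H(\bv^n),1\rangle-\langle\bv^n,\log\bz(t^n)\rangle+\langle\bz(t^n)-1,1\rangle,
\]
and the last term does not depend on $n$. Applying Lemma~\ref{lem:Xi} to the
first term and differentiating $\langle\bw,\log\bz\rangle$ in time for the
second, we find
\begin{align*}
e^{n+1}-e^n
&\leq\int_{t^n}^{t^{n+1}}\Big(\langle\partial_t\bw,\log\bs r\rangle
-\langle\bw,\partial_t\log\bz\rangle\Big)\ed t\\
&=\int_{t^n}^{t^{n+1}}\Big(-a_\Tt(\bu,\log\bs r)+a_\Tt(\bz,\bs r)
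+\langle\bu-\bw,\partial_t\log\bz\rangle\Big)\ed t,
\end{align*}
where we used
$\langle\bu,\partial_t\log\bz\rangle=\langle\bs r,\partial_t\bz\rangle=-a_\Tt(\bz,\bs r)$.
The choice $\bz\equiv1$ gives \eqref{eq:entropy}. In general, substituting
$\bu=\bz\bs r$ shows that
\[
a_\Tt(\bu,\log\bs r)-a_\Tt(\bz,\bs r)
=\sum_{\sigma=K|L}c_\sigma\big[z_K\Phi(r_K,r_L)+z_L\Phi(r_L,r_K)\big]\geq0.
\]
Finally, $\bu$ and $\bw$ both lie between $\bv^n$ and $\bv^{n+1}$. Hence
$|\bu-\bw|\leq|\bv^{n+1}-\bv^n|$, and \eqref{eq:relative} follows.
\end{proof}

\section{Convergence via the relative entropy}\label{sec:convergence}

\subsection{Assumptions on the meshes and time steps}
We consider a sequence $(\Tt^k,\tau^k)_k$ such that
$\size(\Tt^k)\coloneqq\max_{K}\operatorname{diam}K\to0$. The index $k$ is
usually omitted, and $C$ denotes constants which do not depend on it. We make
two assumptions.
\begin{enumerate}
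\item Regularity: for some $\zeta>0$ independent of $k$,
\begin{equation}\label{eq:reg}
\sum_{\sigma\in\Sigma_K}m_\sigma d_\sigma\leq\zeta m_K,\qquad
\max_{x\in\overline K}|x-x_K|\leq\zeta\size(\Tt),\qquad\forall\,K\in\Tt.
\end{equation}
\item CFL-type condition: with $\dmin\coloneqq\min_{\sigma\in\Sigma}d_\sigma$,
\begin{equation}\label{eq:CFL}
\tau/\dmin\to0\qquad\text{as }k\to\infty.
\end{equation}
\end{enumerate}
Up to the value of $\zeta$, both are implied by the assumptions of
\cite[Section 4.1]{CMN}. Note that $\tau\to0$ and that $\bpi\to\pi$ uniformly.
The CFL ratio controls the error term in \eqref{eq:relative}.

\begin{lemma}\label{lem:increments}
There holds
$\displaystyle\sum_{n=0}^{N-1}\tau\|\brho^{n+1}-\brho^n\|_{L^1(\Omega)}\leq C\tau/\dmin$.
\end{lemma}
\begin{proof}
By \eqref{eq:entropy} and Jensen's inequality in each cell,
\[
\sum_n\tau a_\Tt(\bu^n,\log\bu^n)\leq\mc H(\brho^0\,|\,\bpi)\leq\mc H(\rho^0\,|\,\bpi)\leq C.
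\]
By \eqref{eq:reg}, $\sum_{\sigma\in\Sigma_K}c_\sigma\leq Cm_K(\dmin)^{-2}$.
Also $\sum_Km_Ku_K^n\leq C$, since $\btheta^{n+1/2}\leq\brho^n+\brho^{n+1}$.
The inequality $(a-b)^2\leq(a+b)(a-b)\log(a/b)$ and Cauchy-Schwarz then give
\[
\|\brho^{n+1}-\brho^n\|_{L^1(\Omega)}
\leq2\tau\sum_{\sigma=K|L}c_\sigma|u_K^n-u_L^n|
\leq\frac{C\tau}{\dmin}\,a_\Tt(\bu^n,\log\bu^n)^{1/2}.
\]
Multiply by $\tau$, sum over $n$, and use Cauchy-Schwarz once more.
\end{proof}

\subsection{Reference solutions}
Let $A$ be the self-adjoint operator on $L^2(\Omega,\pi\ed x)$ associated with
the form $a(f,g)\coloneqq\int_\Omega\pi\nabla f\cdot\nabla g$ on $H^1(\Omega)$.
Set $P_t\coloneqq e^{-tA}$ and $J_\eps\coloneqq(1+\eps A)^{-1}$. We use the
following standard facts \cite[Sections 1.3--1.4]{Davies89}. The operators $P_t$
and $J_\eps$ preserve nonnegativity and constants, and $J_\eps g\to g$ in $L^2$
as $\eps\to0$. The semigroup $P_t$ extends to a strongly continuous semigroup of
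contractions on $L^1(\Omega,\pi\ed x)$. If $f\in D(A)$, then $z(t)=P_tf$ belongs
to $C^1([0,T];L^2)\cap C([0,T];D(A))$ and solves $\partial_tz+Az=0$.

\begin{definition}
A \emph{reference solution} is a function $z(t)=P_tJ_\eps g$, where $\eps>0$,
$g\in L^\infty(\Omega)$ and $\inf g>0$. Its discrete counterpart is
$\bz(t)=e^{-tA_\Tt}(1+\eps A_\Tt)^{-1}\bs g$, where $\bs g$ collects the cell
averages of $g$.
\end{definition}

Since $\partial_tz=P_t(J_\eps g-g)/\eps$, and likewise for $\bz$, we have on
every mesh
\begin{equation}\label{eq:bounds}
\inf g\leq z,\bz\leq\sup g,\qquad|\partial_tz|,|\partial_t\bz|\leq\eps^{-1}\sup g.
\end{equation}
For a function $f$ bounded away from $0$ and $\infty$, it is convenient to split
\begin{equation}\label{eq:split}
\E(\rho)=\mc H(\rho\,|\,\pi f)+\mc L(\rho,f),\qquad
\mc L(\rho,f)\coloneqq\int_\Omega\big(\rho\log f+\pi(1-f)\big).
\end{equation}
In particular $\mc L(\rho,f)\leq\E(\rho)$.

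\begin{lemma}\label{lem:density}
For every nonnegative $\rho\in L^1(\Omega)$ there are reference solutions $z_j$
such that $\mc L(\rho,z_j(0))$ and $\E(\pi z_j(0))$ both tend to
$\E(\rho)\in[0,\infty]$. If $\E(\rho)<\infty$, then
$\mc H(\rho\,|\,\pi z_j(0))\to0$.
\end{lemma}
\begin{proof}
Let $v=\rho/\pi$ and $g_j=\min(\max(v,1/j),j)$. Both $v\log g_j+1-g_j$ and
$H(g_j)$ increase pointwise from $0$ to $H(v)$, so $\mc L(\rho,g_j)$ and
$\E(\pi g_j)$ tend to $\E(\rho)$. By dominated convergence, replacing $g_j$ with
$z_j(0)\coloneqq J_{\eps_j}g_j$ changes these two numbers by less than $1/j$ if
$\eps_j$ is small. The last claim follows from \eqref{eq:split}.
\end{proof}

\subsection{Convergence of the discrete reference solutions}
Consistency in space is needed only for bounded solutions of the linear problem.

\begin{lemma}\label{lem:closed}
Let $\bs f^k\in\R^{\Tt^k}$ and $A_{\Tt^k}\bs f^k$ be bounded in
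$L^\infty(\Omega)$. Then $(\bs f^k)_k$ is relatively compact in $L^2(\Omega)$.
If $\bs f^k\to f$ and $A_{\Tt^k}\bs f^k\to y$ in $L^2(\Omega)$, then $f\in D(A)$
and $Af=y$.
\end{lemma}
\begin{proof}
For $b\in C(\overline\Omega;\R^d)$ set
\[
G_k(b)\coloneqq\sum_{\sigma=K|L}(f_L-f_K)\int_\sigma b\cdot n_{K\sigma}.
\]
If $b\in C_c^1(\Omega;\R^d)$, then $G_k(b)=-\int_\Omega\bs f\Div b$. Since
$a_\Tt(\bs f,\bs f)=\langle A_\Tt\bs f,\bs f\rangle\leq C$, Cauchy-Schwarz and
\eqref{eq:reg} yield
\begin{equation}\label{eq:G}
\sum_{\sigma=K|L}m_\sigma|f_L-f_K|\leq C,\qquad
|G_k(b)|^2\leq C\sum_Km_K\max_{\overline K}|b|^2
\xrightarrow[k\to\infty]{}C\|b\|^2_{L^2(\Omega)}.
\end{equation}
The first bound says that $\bs f^k$ is bounded in $BV(\Omega)$, which embeds
compactly in $L^1(\Omega)$ \cite[Section 3.1]{AFP00}. With the $L^\infty$ bound,
this gives compactness in $L^2(\Omega)$.

If $\bs f^k\to f$, the second bound shows that $f\in H^1(\Omega)$ and that
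$G_k(b)\to\int_\Omega\nabla f\cdot b$ for $b\in C_c^1(\Omega;\R^d)$. By the same
bound and approximation in $L^2$, this limit holds for all
$b\in C(\overline\Omega;\R^d)$. Now take $\varphi\in C_c^\infty(\R^d)$ and
$\varphi_K\coloneqq\varphi(x_K)$. By \eqref{eq:ortho} and \eqref{eq:reg},
\[
\pi_\sigma\frac{\varphi_L-\varphi_K}{d_\sigma}=\pi(x)\nabla\varphi(x)\cdot n_{K\sigma}+o(1),
\]
uniformly in $\sigma\in\Sigma$ and $x\in\sigma$. Hence, by \eqref{eq:G},
$\langle A_\Tt\bs f,\bs\varphi\rangle=G_k(\pi\nabla\varphi)+o(1)$. In the limit
$\int_\Omega\pi y\varphi=a(f,\varphi)$, and such $\varphi$ are dense in
$H^1(\Omega)$.
\end{proof}

\begin{proposition}\label{prop:linear}
For every reference solution $z$, we have $\bz\to z$ in $C([0,T];L^2(\Omega))$
as $k\to\infty$.
\end{proposition}
\begin{proof}
By \eqref{eq:bounds}, Lemma~\ref{lem:closed} and the Arzel\`a-Ascoli theorem,
the sequence is relatively compact in this space. Let $\tilde z$ be a cluster
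point. Since $\bs g\to g$ in $L^2(\Omega)$, Lemma~\ref{lem:closed} lets us pass
to the limit in
\[
\eps A_\Tt\bz(0)=\bs g-\bz(0),\qquad A_\Tt\int_0^t\bz=\bz(0)-\bz(t).
\]
The first identity gives $\tilde z(0)=z(0)$. The second then shows that
$Y(t)\coloneqq\int_0^t(\tilde z-z)$ solves $\partial_tY+AY=0$. As $Y(0)=0$ and
$\frac{\mathrm d}{\mathrm dt}\int_\Omega\pi Y^2=-2a(Y,Y)\leq0$, we get
$\tilde z=z$.
\end{proof}

\subsection{The convergence theorem}
As in \cite{CMN}, define the reconstructions
\[
\rho_{\Tt,\tau}(t)\coloneqq\brho^{n+1},\qquad
\theta_{\Tt,\tau}(t)\coloneqq\btheta^{n+1/2}\qquad\text{for }t\in(t^n,t^{n+1}],
\qquad\rho^T_{\Tt,\tau}\coloneqq\brho^N.
\]

\begin{theorem}\label{thm:main}
There is a unique EDI solution $\rho$ with datum $\rho^0$, and
$\rho\in C([0,T];L^1(\Omega))$. If $\size(\Tt^k)\to0$ and
\eqref{eq:reg}--\eqref{eq:CFL} hold, then
\[
\sup_{0<t\leq T}\Big(\|\rho_{\Tt^k,\tau^k}(t)-\rho(t)\|_{L^1(\Omega)}
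+\|\theta_{\Tt^k,\tau^k}(t)-\rho(t)\|_{L^1(\Omega)}\Big)\xrightarrow[k\to\infty]{}0.
\]
In particular $\rho_{\Tt^k,\tau^k},\theta_{\Tt^k,\tau^k}\to\rho$ in $L^1(Q_T)$,
and $\rho^T_{\Tt^k,\tau^k}\to\rho(T)$ strongly in $L^1(\Omega)$.
\end{theorem}
\begin{proof}
The first assertion is part of Proposition~\ref{prop:EDI} below. Fix a reference
solution $z$ and let $\alpha\coloneqq\mc H(\rho^0\,|\,\pi z(0))$. Jensen's
inequality in each cell, Proposition~\ref{prop:linear} and dominated convergence
give
\[
\mc H(\brho^0\,|\,\bpi\bz(0))\leq\mc H(\rho^0\,|\,\bpi\bz(0))\xrightarrow[k\to\infty]{}\alpha.
\]
By \eqref{eq:bounds}, Proposition~\ref{prop:discrete} applies with $\Lambda$
independent of $k$. Summing \eqref{eq:relative} and using
Lemma~\ref{lem:increments} we obtain \eqref{eq:intro1}, so that by
\eqref{eq:CFL}
\[
\limsup_{k\to\infty}\max_{0\leq n\leq N}\mc H(\brho^n\,|\,\bpi\bz(t^n))\leq\alpha.
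\]
On the other hand, $\mc H(\rho(t)\,|\,\pi z(t))\leq\alpha$ by
Proposition~\ref{prop:EDI}, and $\bpi\bz\to\pi z$ in $C([0,T];L^1(\Omega))$ by
Proposition~\ref{prop:linear}. Therefore, by \eqref{eq:Pinsker},
\[
\limsup_{k\to\infty}\max_{0\leq n\leq N}\|\brho^n-\rho(t^n)\|_{L^1(\Omega)}\leq2\omega(\alpha).
\]
By Lemma~\ref{lem:density}, $\alpha$ can be taken arbitrarily small, so the
left-hand side is zero. The theorem follows, because $\rho$ is uniformly
continuous in $L^1(\Omega)$, $\tau\to0$, and $\btheta^{n+1/2}$ lies between
$\brho^n$ and $\brho^{n+1}$.
\end{proof}

\section{Conclusion and prospects}
Once the scheme is solvable with $\btheta^{n+1/2}>0$, the extrapolation enters
the proof only through Lemma~\ref{lem:Xi}. The theorem thus holds for any
time-stepping rule with these properties. The argument relies on the linearity
of \eqref{eq:FP}, and it does not recover the $\Gamma$-liminf inequalities of
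\cite{CMN}, which concern arbitrary discrete curves and remain relevant for
nonlinear problems. Condition \eqref{eq:CFL} serves to make the sum in
Lemma~\ref{lem:increments} vanish in the limit. We do not know whether it can be
removed for general data of finite entropy.

\appendix

\section{Stability, existence and uniqueness of EDI solutions}\label{sec:appendix}
Let $\rho\geq0$ be weakly continuous in $L^1(\Omega)$ and let $(\rho,F)$ satisfy
\eqref{eq:CE}. Multiplying the test functions by functions of time shows that
the continuous map $t\mapsto\int_\Omega\rho(t)\varphi(t)$ has distributional
derivative $\int_\Omega(\rho\,\partial_t\varphi+F\cdot\nabla\varphi)$. Thus, for
$0\leq r\leq s\leq T$ and $\varphi\in C^1([r,s]\times\overline\Omega)$,
\begin{equation}\label{eq:CErs}
\int_\Omega\rho(s)\varphi(s)-\int_\Omega\rho(r)\varphi(r)
=\int_r^s\!\!\int_\Omega(\rho\,\partial_t\varphi+F\cdot\nabla\varphi).
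\end{equation}
In particular $\rho(0)=\rho^0$, and $\rho(t)$ has mass $M$. Set
\[
\mc D(r,s)\coloneqq\int_r^s\Big(\mc R(\rho)+\int_\Omega B(\rho,F)\Big)\ed t.
\]
The next lemma takes the place of the chain rule.

\begin{lemma}\label{lem:test}
If $\mc D(0,T)<\infty$, then for every reference solution $z$ and
$0\leq r\leq s\leq T$,
\begin{equation}\label{eq:test}
\mc L(\rho(r),z(0))\leq\mc L(\rho(s),z(s-r))+\mc D(r,s).
\end{equation}
\end{lemma}
\begin{proof}
Shifting time, we may take $r=0$. Let $\phi\coloneqq\log z$. By
\eqref{eq:bounds}, $\phi$ and $\partial_t\phi$ are bounded, and
$\phi\in C^1([0,T];L^2(\Omega))$. For $f\in H^1\cap L^\infty(\Omega)$, testing
the equation for $z$ with $f^2/z$ and using Young's inequality gives
\begin{equation}\label{eq:Picone}
\int_\Omega\pi f^2\partial_t\phi
=\int_\Omega\pi\big(f^2|\nabla\phi|^2-2f\nabla f\cdot\nabla\phi\big)
\geq\int_\Omega\pi\Big(\frac12f^2|\nabla\phi|^2-2|\nabla f|^2\Big).
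\end{equation}
By truncation, the inequality between the outer terms extends to all
$f\in H^1(\Omega)$. In particular, uniformly in time,
\begin{equation}\label{eq:Hardy}
\int_\Omega f^2|\nabla\phi|^2\leq C\|f\|^2_{H^1(\Omega)},\qquad\forall\,f\in H^1(\Omega).
\end{equation}
From now on $f\coloneqq\sqrt{\rho/\pi}$, which belongs to $L^2(0,T;H^1(\Omega))$.
We claim that \eqref{eq:CErs} holds with $\varphi=\phi$. Granting this, Young's
inequality and \eqref{eq:Picone} yield
\[
\int_\Omega\rho(s)\phi(s)-\int_\Omega\rho(0)\phi(0)
\geq\int_0^s\!\!\int_\Omega\Big(\rho\,\partial_t\phi-\frac12\rho|\nabla\phi|^2-B(\rho,F)\Big)
\geq-\mc D(0,s).
\]
This is \eqref{eq:test}, since $\int_\Omega\pi z$ is constant in time.

To prove the claim, we use the usual smoothing up to the boundary of a Lipschitz
domain. Take a finite smooth partition of unity $(\chi_i)$ on $\overline\Omega$
and smooth, compactly supported probability densities $\kappa_i$, such that
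$x+\delta y\in\Omega$ for $x\in\overline\Omega\cap\supp\chi_i$,
$y\in\supp\kappa_i$ and small $\delta>0$. (In a boundary chart, $\kappa_i$ is
supported in an inward cone.) Set
\[
\phi_\delta(t,x)\coloneqq\sum_i\chi_i(x)\int_{\R^d}\phi(t,x+\delta y)\kappa_i(y)\ed y.
\]
Then $\phi_\delta\in C^1(\overline Q_T)$, and $\phi_\delta,\partial_t\phi_\delta$
are bounded uniformly in $\delta$. For every $t$, the functions $\phi_\delta$,
$\partial_t\phi_\delta$, $\nabla\phi_\delta$ converge in $L^2(\Omega)$ to $\phi$,
$\partial_t\phi$, $\nabla\phi$. So in \eqref{eq:CErs} with
$\varphi=\phi_\delta$, the terms without $F$ pass to the limit by dominated
convergence. For the remaining one, let $\tilde f(t)\in H^1(\R^d)$ be an
extension of $f(t)$ with $\|\tilde f\|_{H^1(\R^d)}\leq C\|f\|_{H^1(\Omega)}$.
Jensen's inequality, a change of variables and \eqref{eq:Hardy} give
\[
\int_\Omega f^2|\nabla\phi_\delta|^2
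\leq C\int_\Omega f^2+C\sup_{h\in\R^d}\int_\Omega\tilde f(x-h)^2|\nabla\phi(x)|^2\ed x
\leq C\|f\|^2_{H^1(\Omega)}.
\]
Thus $\sqrt\rho\,\nabla\phi_\delta$ is bounded in $L^2(Q_T)$. It converges to
$\sqrt\rho\,\nabla\phi$ in measure, hence weakly in $L^2(Q_T)$. Since
$\int_{Q_T}B(\rho,F)<\infty$, the field $F$ is the product of $\sqrt\rho$ and an
$L^2(Q_T)$ field, and the term with $F$ converges as well.
\end{proof}

\begin{proposition}\label{prop:EDI}
The curve $\bar\rho(t)\coloneqq\pi P_t(\rho^0/\pi)$, which belongs to
$C([0,T];L^1(\Omega))$, is the unique EDI solution with datum $\rho^0$. It
satisfies \eqref{eq:intro2} for every reference solution $z$ and every
$t\in[0,T]$.
\end{proposition}
\begin{proof}
Let $z_j$ be given by Lemma~\ref{lem:density} for $\rho^0$. By
\eqref{eq:Pinsker} and the $L^1$ contraction property, $z_j$ converges to
$v\coloneqq\bar\rho/\pi$ in $C([0,T];L^1(\Omega))$.

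For existence, test the equation for $z_j$ with $\log z_j$ to get
\[
\E(\pi z_j(T))+2\int_0^T\mc R(\pi z_j)=\E(\pi z_j(0))\xrightarrow[j\to\infty]{}\E(\rho^0).
\]
Hence $\sqrt{z_j}\to\sqrt v$ strongly and
$\nabla\sqrt{z_j}\rightharpoonup\nabla\sqrt v$ weakly in $L^2(Q_T)$. The fluxes
$-\pi\nabla z_j=-2\pi\sqrt{z_j}\,\nabla\sqrt{z_j}$ therefore converge weakly in
$L^1(Q_T)$ to $\bar F\coloneqq-2\pi\sqrt v\,\nabla\sqrt v$, and
$(\bar\rho,\bar F)$ satisfies \eqref{eq:CE}. Since
$\int_\Omega B(\bar\rho,\bar F)=\mc R(\bar\rho)$, lower semicontinuity in the
identity above gives \eqref{eq:EDI}.

Now let $\rho$ be any EDI solution. Given $\gamma>0$, choose $F$ satisfying
\eqref{eq:CE} with $\E(\rho(T))+\mc D(0,T)\leq\E(\rho^0)+\gamma$. Apply
\eqref{eq:test} on $[t,T]$, bound $\mc L$ by $\E$ on the right, and take the
supremum over $z$ using Lemma~\ref{lem:density}. This gives
$\E(\rho(t))\leq\E(\rho(T))+\mc D(t,T)$, and so
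\[
\E(\rho(t))+\mc D(0,t)\leq\E(\rho^0)+\gamma.
\]
Adding \eqref{eq:test} on $[0,t]$, for an arbitrary reference solution $z$, we
obtain
\[
\E(\rho(t))-\mc L(\rho(t),z(t))\leq\E(\rho^0)-\mc L(\rho^0,z(0))+\gamma.
\]
By \eqref{eq:split}, letting $\gamma\to0$ proves \eqref{eq:intro2}. Taking
$z=z_j$ and using \eqref{eq:Pinsker}, we conclude that
$\rho(t)=\lim_j\pi z_j(t)=\bar\rho(t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP00}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\emph{Functions of bounded variation and free discontinuity problems}.
Oxford University Press, 2000.

\bibitem{AGS08}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient flows in metric spaces and in the space of probability measures}.
Birkh\"auser, second edition, 2008.

\bibitem{CMN}
C.~Canc\`es, L.~Monsaingeon, and A.~Natale.
Discretizing the Fokker-Planck equation with second-order accuracy: a
dissipation driven approach. arXiv:2410.03367, 2024.

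\bibitem{CFM25}
J.-B.~Casteras, M.~Flaim, and L.~Monsaingeon.
Entropy and Fisher information in non-convex domains: one chain to rule them
all. arXiv:2512.05826, 2025.

\bibitem{Davies89}
E.~B.~Davies. \emph{Heat kernels and spectral theory}.
Cambridge University Press, 1989.

\bibitem{DV75}
M.~D.~Donsker and S.~R.~S.~Varadhan.
Asymptotic evaluation of certain Markov process expectations for large time, I.
\emph{Comm. Pure Appl. Math.}, 28, 1975.

\bibitem{DE16}
J.~Droniou and R.~Eymard.
Uniform-in-time convergence of numerical methods for non-linear degenerate
parabolic equations. \emph{Numer. Math.}, 132, 2016.

\bibitem{DLPSS18}
M.~H.~Duong, A.~Lamacz, M.~A.~Peletier, A.~Schlichting, and U.~Sharma.
Quantification of coarse-graining error in Langevin and overdamped Langevin
dynamics. \emph{Nonlinearity}, 31, 2018.

\bibitem{EGH00}
R.~Eymard, T.~Gallou\"et, and R.~Herbin. Finite volume methods.
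In \emph{Handbook of Numerical Analysis}, volume VII. North-Holland, 2000.

\bibitem{FMP22}
D.~Forkert, J.~Maas, and L.~Portinale.
Evolutionary $\Gamma$-convergence of entropic gradient flow structures for
Fokker-Planck equations in multiple dimensions.
\emph{SIAM J. Math. Anal.}, 54, 2022.

\bibitem{GHMN16}
T.~Gallou\"et, R.~Herbin, D.~Maltese, and A.~Novotn\'y.
Error estimates for a numerical approximation to the compressible barotropic
Navier-Stokes equations. \emph{IMA J. Numer. Anal.}, 36, 2016.

\bibitem{Gigli10}
N.~Gigli. On the heat flow on metric measure spaces: existence, uniqueness and
stability. \emph{Calc. Var. Partial Differential Equations}, 39, 2010.

\bibitem{HPST20}
B.~Hilder, M.~A.~Peletier, U.~Sharma, and O.~Tse.
An inequality connecting entropy distance, Fisher information and large
deviations. \emph{Stochastic Process. Appl.}, 130, 2020.

\bibitem{HJ23}
K.~Hopf and A.~J\"ungel.
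Convergence of a finite volume scheme and dissipative measure-valued--strong
stability for a hyperbolic-parabolic cross-diffusion system.
arXiv:2304.00787, 2023.

\bibitem{JKO98}
R.~Jordan, D.~Kinderlehrer, and F.~Otto.
The variational formulation of the Fokker-Planck equation.
\emph{SIAM J. Math. Anal.}, 29, 1998.

\bibitem{LFW13}
H.~C.~Lie, K.~Fackeldey, and M.~Weber.
A square root approximation of transition rates for a Markov state model.
\emph{SIAM J. Matrix Anal. Appl.}, 34, 2013.

\bibitem{LS18}
J.~Lierl and K.-T.~Sturm.
Neumann heat flow and gradient flow for the entropy on non-convex domains.
\emph{Calc. Var. Partial Differential Equations}, 57, 2018.

\bibitem{PRS26}
A.~Pinzi, F.~Riva, and G.~Savar\'e.
A direct method for doubly nonlinear equations via convexification in spaces of
measures and duality. arXiv:2602.09808, 2026.

\bibitem{Yau91}
H.-T.~Yau. Relative entropy and hydrodynamics of Ginzburg-Landau models.
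\emph{Lett. Math. Phys.}, 22, 1991.

\end{thebibliography}

\end{document}
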